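\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm,bottom=20mm,left=25mm,right=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ATE}{\operatorname{ATE}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cst}{\text{const}}

\title{When is a cluster randomized crossover trial analyzed consistently? --- Exact conditions, sharp bias bounds and efficient estimators under informative sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When treatment effects in a cluster randomized crossover (CRXO) trial depend on the cluster-period sizes, the individual-, cluster-period-, cluster- and period-average treatment effects can differ, and a regression coefficient may estimate none of them. Lee et al.\ (2025) gave sufficient conditions for the consistency of independence, fixed effects and mixed effects estimators in the two-period design with equal allocation. We give necessary and sufficient conditions for any number of periods and sequences, any allocation, unequal cluster-period sizes and estimated variance components. They follow from one matrix, the entrywise product of the covariance of the treatment sequence and the working precision of the cluster-period means. For the fixed effects and exchangeable models we find the sharp bound on the asymptotic bias in terms of the size imbalance within clusters. We then show that every linear mixed model can be made consistent for each of the four estimands, and we characterize the weights and the treatment-by-size interactions that do so. Finally, we derive and attain the semiparametric efficiency bound. It gives the exact amount of precision that any robust estimator must concede to a correct mixed model. With three or more sequences, the efficient estimator can improve on period-by-period estimators by an arbitrarily large factor.
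\end{abstract}

{\raggedright\textbf{Keywords:} cluster randomized crossover trials, informative sizes, estimands, mixed effects, fixed effects, semiparametric efficiency\par}

\section{Introduction}

In a cluster randomized crossover (CRXO) trial, whole clusters are randomized to sequences that switch between treatment and control. Comparing a cluster with itself removes much of the variation between clusters, and the mixed and fixed effects models used for these trials are built to exploit this. Those models posit a single treatment effect. If the effect varies with the number of individuals observed, a situation known as informative sizes, it matters which average of effects the model estimates.

For parallel trials, Wang et al.\ \cite{wang22} showed that an exchangeable working correlation generally targets neither the individual-average treatment effect (iATE) nor the cluster-average treatment effect (cATE). Lee and Li \cite{leeli24} treated parallel trials with a baseline period. Trials with several randomized periods also have a cluster-period-average effect (cpATE) and a period-average effect (pATE) \cite{chenli}.

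The closest earlier work is that of Lee et al.\ \cite{lee25}, who studied all four estimands in the two-period CRXO design with equal allocation. They derived probability limits for the independence estimating equation (IEE), fixed effects (FE), exchangeable mixed effects (EME) and nested exchangeable mixed effects (NEME) estimators, and tabulated sufficient conditions for consistency. Their results for the NEME model and for weighted mixed models assume equal sizes in the two periods of each cluster. They left open how a mixed model should be weighted otherwise. They also observed in simulations that the EME and FE estimators can be nearly unbiased when their conditions fail.

Several related results have appeared since. Fang et al.\ \cite{fang} standardize a working model period by period, which gives consistent estimators of the four estimands in stepped wedge and crossover trials. Lee and Li \cite{leeli26} analyze FE models with many periods under non-informative enrollment. Lyu and Wang \cite{lyu} use quadratic inference functions to gain precision for cluster-average effects in stepped wedge trials. Lee, Harhay and Li \cite{lhl} show that a treatment-by-size interaction repairs the mixed model in parallel trials, and name the extension to multi-period designs as a next step. In econometrics, Arkhangelsky et al.\ \cite{ark} compute and adjust the design-based weights of two-way fixed effects regression, a calculation akin to our Theorem \ref{thm:limit}. To our knowledge, necessary conditions for consistency, sharp bias bounds and the efficiency bound have not been available for general CRXO designs with informative sizes.

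This article supplies them. Section \ref{sec:po} defines the designs and estimands, and Section \ref{sec:models} the estimators. Section \ref{sec:limits} gives their limits, the exact conditions for consistency and the bias bounds. Section \ref{sec:repair} repairs the mixed models and identifies the best possible robust estimator. Section \ref{sec:num} has two numerical illustrations and Section \ref{sec:disc} a discussion. All proofs are in the Appendix.

\section{Potential Outcomes \& Estimands}\label{sec:po}

Cluster $i=1,\dots,I$ contributes $K_{ij}\ge1$ individuals in period $j=1,\dots,J$, where $J\ge2$. Individual $k$ of that cell has potential outcomes $Y_{ijk}(0)$ and $Y_{ijk}(1)$. Clusters are independent draws from a superpopulation in which sizes are bounded and outcomes have finite second moments. We drop the index $i$ for a generic cluster and write $K=(K_1,\dots,K_J)'$, $N=\one'K$ and $\mu=E[K]$. Statements about $K$ refer to all points of its finite support. The symbol $\circ$ denotes the entrywise product.

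The treatment sequence $X\in\{0,1\}^J$ equals $x$ with known probability $p_x$, independently of sizes and potential outcomes. Sequences are drawn either independently or by permuting a list with exactly $Ip_x$ copies of each $x$. We observe $Y_{ijk}=Y_{ijk}(X_{ij})$. Put
\[
\pi=E[X],\qquad \tilde X=X-\pi,\qquad \Sigma=\Var(X),
\]
and assume $0<\pi_j<1$ for all $j$. ``Any design'' means any such distribution of $X$.

We call the design a \emph{crossover design} if $\Sigma=\Sigma_{11}R$ for a correlation matrix $R$, and $Rv=0$ for some vector $v$ with positive entries. This class contains two main families.
\begin{itemize}
\item \emph{Two-sequence designs} assign a nonconstant sequence $x$ with probability $p$ and its complement $\one-x$ otherwise. Examples are AB/BA, ABA/BAB and ABBA/BAAB. Here $R=ss'$ with $s=2x-\one$.
\item Designs in which $\pi_j$ does not depend on $j$ and all sequences have equally many treated periods. Here $R\one=0$.
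\end{itemize}

Let $\bar Y$ be the vector of the $J$ observed cell means. Given $K$, let $m_j(K)$ be the expected cell mean under control and $\Delta_j(K)$ the expected cell average of $Y_{jk}(1)-Y_{jk}(0)$. Then
\begin{equation}\label{eq:mean}
E[\bar Y\mid X,K]=m(K)+\diag(X)\Delta(K),
\end{equation}
where the functions $m$ and $\Delta$ are arbitrary. For a weight function $\omega(K)\in\mathbb R^J$ with $E[\one'\omega]>0$, define
\[
\bar\omega=\omega/E[\one'\omega],\qquad \ATE(\omega)=E[\bar\omega'\Delta].
\]
The iATE, cpATE, cATE and pATE of \cite{chenli,lee25} correspond, in this order, to
\begin{equation}\label{eq:four}
\omega_j=K_j,\qquad \omega_j=1,\qquad \omega_j=K_j/N,\qquad \omega_j=K_j/\mu_j .
\end{equation}
Estimators that involve $\mu$ use the sample mean of $K$ in its place. We write $\omega\propto\omega^*$ when $\bar\omega=\bar\omega^*$, so the constant of proportionality may depend on neither the period nor the sizes.

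\subsection{Informative sizes and robust consistency}

Proposition 1.1 of \cite{lee25} states that the cpATE can differ from both the cATE and the pATE only if the iATE differs from one of these two. This is not true in general. If $K$ is $(1,3)$ or $(3,1)$ with equal probability and $\Delta_j=K_j$, then $\text{iATE}=\text{cATE}=\text{pATE}=5/2$ while $\text{cpATE}=2$. In fact no relation of this kind holds.

\begin{prop}\label{prop:free}
Let $J=2$ and let $K$ be $(1,1)$ or $(1,2)$ with equal probability. Any four real numbers are the iATE, cpATE, cATE and pATE of some distribution of potential outcomes.
\end{prop}

Since $\Delta$ is unknown while sizes are observed, we look for guarantees that depend only on the sizes. Given a design and a distribution of $K$, an estimator is \emph{robustly consistent} for $\omega$ if it converges in probability to $\ATE(\omega)$, as $I\to\infty$, under every distribution of the potential outcomes given $K$.

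\section{Analytic Models for CRXO Trials}\label{sec:models}

Each model fits the mean $X_{ij}\delta+\Phi_j$ to the individual outcomes.

\subsection{IEE and FE models}
The IEE model is fitted by least squares, and the FE model adds a fixed intercept for each cluster. For a weight function $g$ from \eqref{eq:four}, the estimators $\text{IEE}_g$ and $\text{FE}_g$ give weight $g_j/K_j$ to each individual in cell $j$. As in \cite{lee25}, the four choices are marked by no suffix, cpw, cw and pw.

\subsection{EME and NEME models}
The NEME model has random cluster and cluster-period intercepts with variances $\tau_\alpha^2$ and $\tau_\gamma^2$, and residual variance $\sigma_w^2$. The EME model sets $\tau_\gamma^2=0$. Each cluster's log-likelihood is multiplied by $w=1$ or, for the suffix cw, by $w=1/N$. The intended estimand has weights $g=wK$.

The variance components $\vartheta=(\sigma_w^2,\tau_\alpha^2,\tau_\gamma^2)$ are estimated by maximum likelihood or REML over a compact box $\Theta$. In this box $\sigma_w^2$ is bounded away from zero, and each random-effect variance in the model ranges over a nondegenerate interval starting at zero.

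\subsection{A common form}
Each estimator $\hat\delta$ is obtained by minimizing
\begin{equation}\label{eq:gls}
\sum_{i=1}^I(\bar Y_i-X_i\delta-\Phi)'P(K_i)(\bar Y_i-X_i\delta-\Phi),\qquad
P=w\Big(\diag(d)-\frac{dd'}{\kappa+\one'd}\Big),
\end{equation}
with the following values (Appendix \ref{app:limit}), where $1/0=\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c c c c|}
\hline
&$\text{IEE}_g$&$\text{FE}_g$&EME&NEME\\\hline
$d_j$&$g_j$&$g_j$&$K_j/\sigma_w^2$&$K_j/(\sigma_w^2+\tau_\gamma^2K_j)$\\
$\kappa$&$\infty$&$0$&$1/\tau_\alpha^2$&$1/\tau_\alpha^2$\\
$w$&$1$&$1$&$1$ or $1/N$&$1$ or $1/N$\\\hline
\end{tabular}
\end{center}
More generally, a linear mixed model whose cell-level random effects have covariance matrix $C$ has $P=w\{\sigma_w^2\diag(K)^{-1}+C\}^{-1}$. This covers decaying correlation structures, provided that $C$ is continuous in a parameter $\vartheta$ ranging over a compact set $\Theta$.

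\section{Convergence Limits and Exact Conditions for Consistency}\label{sec:limits}

\subsection{The implied estimand}

All our results are expressed through
\[
M(K)=\Sigma\circ P(K),\qquad W(K)=M(K)\one .
\]
Let $\hat\delta(\vartheta)$ denote the estimator computed with variance components $\vartheta$.

\begin{thm}\label{thm:limit}
In any design and for each model of Section \ref{sec:models} (assuming $E[\one'W]>0$ for the FE model),
\[
\sup_{\vartheta\in\Theta}\big|\hat\delta(\vartheta)-\ATE(W(\cdot\,;\vartheta))\big|\xrightarrow{P}0 .
\]
In a crossover design, the IEE, FE, EME and NEME estimators have
\begin{equation}\label{eq:W}
W_j=\Sigma_{11}\,w\,d_j(1-c_j)>0,\qquad c=\frac{Rd}{\kappa+\one'd}.
\end{equation}
\end{thm}

The limits in \cite{lee25} are the case $J=2$, $p=1/2$. Formula \eqref{eq:W} separates two sources of bias. The factor $d_j$ discounts large cells, and only the NEME model has this discount. The factor $1-c_j$ arises when the sizes within a cluster are out of balance with the design.

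\subsection{Necessary and sufficient conditions}

\begin{thm}\label{thm:iff}
In the setting of Theorem \ref{thm:limit}, $\hat\delta$ is robustly consistent for $\omega$ if and only if $W(\cdot\,;\vartheta)\propto\omega$ for every $\vartheta\in\Theta$. For a crossover design and $\omega$ in \eqref{eq:four}, this condition is as follows.
\begin{enumerate}
\item $\text{IEE}_g$: $g\propto\omega$.
\item $\text{FE}_g$: $g\circ(\one-Rg/\one'g)\propto\omega$. For $\omega=g$ this holds if and only if $Rg=0$.
\item EME and EMEcw: $g\propto\omega$ and $RK=0$.
\item NEME and NEMEcw: all cells of all clusters have the same size, and $R\one=0$.
\end{enumerate}
For the AB/BA design with any allocation ratio, the conditions are listed in Table \ref{tab:iff}.
\end{thm}

\begin{table}[t]
\caption{Necessary and sufficient conditions for robust consistency in the AB/BA design. Here ``const'' means nonrandom. The EMEcpw and NEMEcpw estimators of \cite{lee25} are defined only when $K_1=K_2$, and then equal EMEcw and NEMEcw.}\label{tab:iff}
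\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c c c c|}
\hline
&iATE&cpATE&cATE&pATE\\\hline\hline
IEE&\textbf{Always}&$K_1=K_2=\cst$&$N=\cst$&$\mu_1=\mu_2$\\
IEEcpw, FEcpw&$K_1=K_2=\cst$&\textbf{Always}&$K_1=K_2$&$K=\cst$\\
IEEcw&$N=\cst$&$K_1=K_2$&\textbf{Always}&$N=\cst$, $\mu_1=\mu_2$\\
IEEpw&$\mu_1=\mu_2$&$K=\cst$&$N=\cst$, $\mu_1=\mu_2$&\textbf{Always}\\\hline
EME&$K_1=K_2$&$K_1=K_2=\cst$&$K_1=K_2=\cst$&$K_1=K_2$\\
EMEcw&$K_1=K_2=\cst$&$K_1=K_2$&$K_1=K_2$&$K_1=K_2=\cst$\\
NEME, NEMEcw&$K_1=K_2=\cst$&$K_1=K_2=\cst$&$K_1=K_2=\cst$&$K_1=K_2=\cst$\\\hline
FE&$K_1=K_2$&$1/K_1+1/K_2=\cst$&$K_1=K_2=\cst$&$K_2/K_1=\cst$\\
FEcw&$K_1=K_2=\cst$&$|K_1-K_2|/N=\cst$&$K_1=K_2$&$K=\cst$\\
FEpw&$K_1=K_2$&$\mu_1/K_1+\mu_2/K_2=\cst$&$K_1=K_2=\cst$&$K_2/K_1=\cst$\\\hline
\end{tabular}
\end{center}
\end{table}

Since $\Var(K'X\mid K)=\Sigma_{11}K'RK$, the condition $RK=0$ says that \emph{the number of treated individuals in a cluster does not depend on its sequence}. In the ABAB/BABA design it requires only $K_1+K_3=K_2+K_4$. Likewise, $R\one=0$ says that all sequences have equally many treated periods. Hence the unconditional consistency of FEcpw found in \cite{lee25} does not extend to all designs: in ABA/BAB this estimator weights the periods by $(1/4,1/2,1/4)$.

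Failure of the conditions is not confined to special variance components. The normalized EME and NEME weights are rational in $\vartheta$, so if $W\propto\omega$ fails at one point of $\Theta$, it fails at almost every point.

\subsection{Sharp bounds on the bias}

Let $\osc(\Delta)$ be the range of $\Delta_j(K)$ over all periods and sizes, and put $\TV(W,\omega)=\frac12E\|\bar W-\bar\omega\|_1$. Then
\begin{equation}\label{eq:tv}
|\ATE(W)-\ATE(\omega)|\le\osc(\Delta)\,\TV(W,\omega),
\end{equation}
with equality when $\Delta_j$ is the indicator of $\bar W_j>\bar\omega_j$. So $\TV(W,\omega)$ is the worst asymptotic bias per unit of effect heterogeneity. In a crossover design, define the \emph{imbalance}
\[
r=\max_K\frac{\sqrt{d'Rd}}{\one'd}<1 .
\]
For the unweighted FE and EME estimators in the AB/BA design, $r=\max_K|K_1-K_2|/N$. Let
\[
B(r)=\begin{cases}\dfrac r2,&r\le\dfrac{\sqrt5-1}{2},\\[3mm]
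\dfrac{1+r}{2(1+\sqrt{1-r})^2},&r>\dfrac{\sqrt5-1}{2}.\end{cases}
\]

\begin{thm}\label{thm:bias}
Consider any crossover design and any $\vartheta\in\Theta$.
\begin{enumerate}
\item The $\text{FE}_g$, EME and EMEcw estimators satisfy $\TV(W,g)\le B(r)$. This is sharp for every $r\in(0,1)$: in the AB/BA design, for both the FE and the EME estimator, the supremum of $\TV(W,g)$ over $\vartheta$ and over size distributions with imbalance at most $r$ equals $B(r)$.
\item If $\Delta_j(K)$ does not depend on $j$, the same estimators satisfy
\[
|\ATE(W)-\ATE(g)|\le\osc(\Delta)\,\frac{E[g'Rg/\one'g]}{E[\one'g]} .
\]
\item Suppose that all cell sizes lie in $[k_-,k_+]$, and put $\nu=(\sigma_w^2+\tau_\gamma^2k_+)/(\sigma_w^2+\tau_\gamma^2k_-)$. The NEME and NEMEcw estimators satisfy
\[
\TV(W,g)\le B(r)+\frac{\sqrt\nu-1}{\sqrt\nu+1}.
\]
Equality holds in the AB/BA design for a suitable size distribution with $r=0$.
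\end{enumerate}
\end{thm}

Estimating $\vartheta$ does not reduce these worst cases (Lemma \ref{lem:vc} in Appendix \ref{app:iff}).

As an example of part 1, suppose that the two cell sizes of a cluster in an AB/BA trial never differ by more than a factor $1.2$. Then $r\le1/11$, and the asymptotic bias of the EME estimator for the iATE is at most $\osc(\Delta)/22$.

Part 2 accounts for the near-unbiasedness observed in \cite{lee25}. Suppose that the $N$ individuals of a cluster fall into the two periods by fair coin tosses, conditioned on both cells being nonempty. Then $E[(K_1-K_2)^2\mid N]\le N$. For effects that vary only between clusters, the FE and EME estimators therefore miss the iATE by at most $\osc(\Delta)/E[N]$.

\section{Restoring Consistency and Attaining Efficiency}\label{sec:repair}

\subsection{Weights and interactions for mixed models}

Take any linear mixed model from Section \ref{sec:models} with $w=1$, and let $V$ be its working covariance matrix for the individual outcomes of a cluster. Both $P$ and $M$ are positive definite. We consider two modifications.

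The first is \emph{weighting}. For a positive vector $u(K)$, replace $V^{-1}$ by $UV^{-1}U$, where $U$ is diagonal with entry $u_j$ for each individual in cell $j$. Under working independence this gives these individuals weight $u_j^2$.

The second is adding \emph{interactions}. Let $F(K)$ and $G(K)$ be matrices of cell-level covariates with $J$ rows, each with columns that are linearly independent as functions of $K$. Assume that each column of $\diag(\pi)F$ is a fixed linear combination of the columns of $G$. When $\pi=\frac12\one$, this says that each interacted covariate also enters as a main effect. Fit the mixed model with cell means $G\phi+\diag(X)F\eta$, and report the g-computation estimator
\begin{equation}\label{eq:gcomp}
\sum_i\omega(K_i)'F(K_i)\hat\eta\Big/\sum_i\omega(K_i)'\one .
\end{equation}

\begin{thm}\label{thm:repair}
Consider any design and any $\omega$ in \eqref{eq:four}.
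\begin{enumerate}
\item For fixed $\vartheta$, the weighted estimator is robustly consistent for $\omega$ if and only if $u\circ Mu\propto\omega$. The equation
\begin{equation}\label{eq:scale}
u\circ Mu=\omega
\end{equation}
has exactly one positive solution $u(K;\vartheta)$. These weights give a robustly consistent estimator when $\vartheta$ is replaced by any estimate in $\Theta$.
\item The estimator \eqref{eq:gcomp} is robustly consistent for $\omega$ if and only if, for every $\vartheta\in\Theta$, the function $M^{-1}\omega$ is a linear combination of the columns of $F$ with coefficients free of $K$. For the NEME model in a two-sequence design, this holds if and only if the columns of $F$ span the three covariates
\[
\omega_j/K_j,\qquad \omega_j,\qquad s_j\,s'\omega .
\]
\item In a two-sequence design, no choice of cell weights makes the FE estimator robustly consistent for $\omega$ unless $s'\omega=0$.
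\end{enumerate}
\end{thm}

Part 1 answers the weighting question of \cite{lee25}. The solvability of \eqref{eq:scale} is the matrix scaling theorem of Marshall and Olkin \cite{mo}; see also \cite{oleary}. In the AB/BA design the solution is explicit. Let $\varrho=-P_{12}/\sqrt{P_{11}P_{22}}$ be the working correlation of the two cell means, and let $t$ be the positive root of $(1-\varrho^2)t^2+\varrho(\omega_1+\omega_2)t=\omega_1\omega_2$. Then
\[
u_j^2=\frac{\omega_j-\varrho t}{\Sigma_{11}P_{jj}} .
\]
When $K_1=K_2$, this is proportional to $\omega_j(\sigma_w^2+\tau_\gamma^2K_j)/K_j$. So the usual inverse-size weights are correct for the EME model, while the NEME model needs one more factor.

Part 2 extends the linear mixed model result of \cite{lhl} to crossover trials. Adding a covariate so that a fitted model solves a robust estimating equation is an idea of Scharfstein, Rotnitzky and Robins \cite{srr}. For the iATE in the AB/BA design, treatment should be interacted with the size of the individual's own cell \emph{and} with the size of the cluster's other cell. For the cpATE in that design, the single interaction with $1/K_j$ suffices. In both cases treatment itself stays in the model, and the result is an ordinary unweighted mixed model.

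\subsection{The efficient estimator}

Write $Z_x=[\Id,\diag(x)]$, $\beta=(m',\Delta')'$ and $A=[0,\Id]$, so that \eqref{eq:mean} reads $E[\bar Y\mid X,K]=Z_X\beta$, and $\Delta=A\beta$. Assume that $\Omega_x(K)=\Var(\bar Y\mid X=x,K)$ is positive definite. Choose a working mean $\tilde\beta(K)$ and positive definite working precisions $P_x(K)$, and define
\begin{equation}\label{eq:eff}
H=\sum_xp_xZ_x'P_xZ_x,\qquad T=A\tilde\beta+AH^{-1}Z_X'P_X(\bar Y-Z_X\tilde\beta),\qquad
\widehat{\ATE}=\frac{\sum_i\omega(K_i)'T_i}{\sum_i\omega(K_i)'\one}.
\end{equation}
If $P_x=P$ for all $x$, as in a mixed model, then
\begin{equation}\label{eq:schur}
AH^{-1}A'=M^{-1},\qquad T=A\tilde\beta+M^{-1}\diag(\tilde X)P(\bar Y-Z_X\tilde\beta).
\end{equation}
For diagonal $P$ this is augmented inverse probability weighting \cite{rrz}, applied period by period as in \cite{fang}. For general $P$, residuals from other periods also enter.

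Let $\Delta^\circ=\ATE(\omega)\one$ for the iATE, cpATE and cATE. For the pATE, let $\Delta_j^\circ=E[K_j\Delta_j]/\mu_j$. Let $H_*$ be $H$ evaluated at $P_x=\Omega_x^{-1}$, and put
\[
\gamma(K)=\bar\omega'(\Delta-\Delta^\circ),\qquad V_*=E[\bar\omega'AH_*^{-1}A'\bar\omega]+E[\gamma^2].
\]
Recall that an estimator is \emph{regular} in a model if its limit distribution, centered at the estimand, is unchanged by perturbations of order $I^{-1/2}$ within that model.

\begin{thm}\label{thm:eff}
Consider any design and any $\omega$ in \eqref{eq:four}.
\begin{enumerate}
\item Let $\tilde\beta$ and $P_x$ be estimated from the data, with arbitrary nonrandom probability limits, those of $P_x$ being positive definite. Then $\widehat{\ATE}$ is consistent and asymptotically normal, with influence function $\bar\omega'(T-\Delta^\circ)$ evaluated at these limits.
\item If the limits are $\beta$ and $\Omega_x^{-1}$, then $\sqrt I\{\widehat{\ATE}-\ATE(\omega)\}\to N(0,V_*)$ in distribution. Sample means and covariances within strata of $(X,K)$ provide such estimates at every distribution.
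\item No estimator that is regular in the model defined by \eqref{eq:mean} has asymptotic variance below $V_*$. The same bound holds in the potential outcomes model of Section \ref{sec:po}, at every distribution if the design is a two-sequence design, and at every Gaussian linear mixed model distribution with cell means \eqref{eq:mean} in any design.
\item If the estimator \eqref{eq:gcomp} is robustly consistent, it attains $V_*$ whenever its Gaussian working model is correct.
\end{enumerate}
\end{thm}

The form of the bound follows Chamberlain's theory of conditional moment restrictions \cite{chamberlain}. Wang et al.\ \cite{wpsl} give efficient estimators for parallel cluster trials.

Ideally, one estimator would be robust to informative sizes and also as precise as the NEME estimator when the NEME model is true. The next result shows that this is impossible for regular estimators, unless the NEME weights are already correct.

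\begin{cor}\label{cor:price}
Suppose that the Gaussian NEME model holds, with a constant treatment effect.
\begin{enumerate}
\item In any design, the NEME estimator has asymptotic variance $V_{\rm NEME}=1/E[\one'M\one]$, and
\[
V_*=E[\bar\omega'M^{-1}\bar\omega]=V_{\rm NEME}+E[(\bar\omega-\bar W)'M^{-1}(\bar\omega-\bar W)].
\]
\item In a crossover design, $\text{IEE}_\omega$ and period-by-period standardization \cite{fang} with a correct working mean both have asymptotic variance
\[
V_{\rm IEE}=E[\bar\omega'(\Sigma\circ P^{-1})\bar\omega]/\Sigma_{11}^2 .
\]
In a two-sequence design, $V_{\rm IEE}=V_*$. With three or more sequences, $V_*$ stays bounded as $\tau_\alpha^2\to\infty$, whereas $V_{\rm IEE}\to\infty$ unless $R\omega=0$.
\end{enumerate}
\end{cor}

\section{Numerical Illustrations}\label{sec:num}

We evaluate the formulas for the iATE at $\sigma_w^2=1$, $\tau_\alpha^2=0.053$ and $\tau_\gamma^2=0.013$, the values used in \cite{lee25}. The variance components are held fixed, and no simulation is involved.

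First take the AB/BA design, with $K_1=K_2$ equal to $20$ or $100$ with equal probability and effects $0.2$ and $0.6$, respectively. The iATE is $0.533$, while the NEME estimator converges to $0.493$. If the effect were constant, we would have $V_*/V_{\rm NEME}=1.05$. Here robustness costs about $5\%$ in variance and removes a bias of about $8\%$.

Next take four periods with sizes $(100,20,20,20)$ and a constant effect. With equal allocation to ABAB and BABA, $V_*=V_{\rm IEE}=0.101$. With equal allocation to the six sequences that have two treated periods, $V_{\rm IEE}$ is still $0.101$, but $V_*=0.064$. The efficient estimator thus reduces the variance by $36\%$.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:iff} reduces the choice of analysis to a property of the design and the sizes, which can be examined without unblinding the outcomes. When that property fails, $\TV(W,\omega)$ and Theorem \ref{thm:bias} measure how much harm can result. Analysts who prefer a mixed model can keep it, at the cost of the weights or interactions in Theorem \ref{thm:repair}.

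Corollary \ref{cor:price} also bears on design. With two sequences, a robust estimator cannot eliminate the cluster intercepts unless $s'\omega=0$. With three or more sequences it can, whatever the sizes. Additional sequences may therefore be worthwhile when recruitment is expected to vary between periods.

Our results have limitations. They are asymptotic in the number of clusters, and they assume no carryover and sizes unaffected by treatment. They concern differences in means. The stratified estimates in Theorem \ref{thm:eff} are impractical with few clusters, where $\tilde\beta$ and $P_x$ should come from a parsimonious model. Finally, with three or more sequences, the potential outcomes model restricts whole cell distributions and not only their means. At non-Gaussian distributions its efficiency bound may then be smaller than $V_*$, and we have not determined it.

\subsection{Conclusion}

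The matrix $M=\Sigma\circ P$ determines what a linear analysis of a CRXO trial estimates. Its row sums are the implied weights, its diagonal scaling gives the correct regression weights, and its inverse gives both the correct interaction and the price of robustness.

\begin{thebibliography}{99}
\bibitem{wang22} Wang X, Turner EL, Li F, et al. Two weights make a wrong: cluster randomized trials with variable cluster sizes and heterogeneous treatment effects. \emph{Contemp Clin Trials} 2022;114:106702.
\bibitem{leeli24} Lee KM, Li F. How should parallel cluster randomized trials with a baseline period be analyzed? A survey of estimands and common estimators. arXiv:2406.02028, 2024.
\bibitem{chenli} Chen X, Li F. Model-assisted analysis of covariance estimators for stepped wedge cluster randomized experiments. \emph{Scand J Stat} 2025.
\bibitem{lee25} Lee KM, Forbes AB, Kasza J, Copas A, Kahan BC, Young PJ, Harhay MO, Li F. What is estimated in cluster randomized crossover trials with informative sizes? A survey of estimands and common estimators. arXiv:2505.00925, version of May 1, 2025.
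\bibitem{fang} Fang X, Wang X, Heagerty PJ, Wang B, Li F. Model-robust standardization in stepped wedge cluster randomized trials. arXiv:2507.17190, 2025.
\bibitem{leeli26} Lee KM, Li F. Fixed-effects models for causal inference in longitudinal cluster randomized and quasi-experimental trials. arXiv:2604.07756, 2026.
\bibitem{lyu} Lyu L, Wang B. Improving precision in stepped-wedge designs with machine learning and quadratic inference functions. arXiv:2602.10348, 2026.
\bibitem{lhl} Lee KM, Harhay MO, Li F. Include an interaction: simple and robust causal inference in cluster randomized trials with informative cluster sizes. arXiv:2608.28943, 2026.
\bibitem{ark} Arkhangelsky D, Imbens GW, Lei L, Luo X. Design-robust two-way-fixed-effects regression for panel data. arXiv:2107.13737, 2021.
\bibitem{mo} Marshall AW, Olkin I. Scaling of matrices to achieve specified row and column sums. \emph{Numer Math} 1968;12:83--90.
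\bibitem{oleary} O'Leary DP. Scaling symmetric positive definite matrices to prescribed row sums. \emph{Linear Algebra Appl} 2003;370:185--191.
\bibitem{srr} Scharfstein DO, Rotnitzky A, Robins JM. Adjusting for nonignorable drop-out using semiparametric nonresponse models (with discussion and rejoinder). \emph{J Am Stat Assoc} 1999;94:1096--1146.
\bibitem{rrz} Robins JM, Rotnitzky A, Zhao LP. Estimation of regression coefficients when some regressors are not always observed. \emph{J Am Stat Assoc} 1994;89:846--866.
\bibitem{chamberlain} Chamberlain G. Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J Econometrics} 1987;34:305--334.
\bibitem{wpsl} Wang B, Park C, Small DS, Li F. Model-robust and efficient covariate adjustment for cluster-randomized experiments. arXiv:2210.07324, 2022.
\bibitem{vdvw} van der Vaart AW, Wellner JA. \emph{Weak Convergence and Empirical Processes}. Springer; 1996.
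\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:free}}

List the two cells of $K=(1,1)$ and then those of $K=(1,2)$. The weight functions \eqref{eq:four} are
\[
(1,1,1,2),\qquad(1,1,1,1),\qquad(\tfrac12,\tfrac12,\tfrac13,\tfrac23),\qquad(1,\tfrac23,1,\tfrac43).
\]
Subtracting multiples of the second from the others gives $(0,0,0,1)$, $(0,0,-\frac16,\frac16)$ and $(0,-\frac13,0,\frac13)$. The four vectors are therefore linearly independent, and the linear map from $\Delta\in\mathbb R^4$ to the four estimands is onto. \qed

\section{Derivation of the probability limits (Theorem \ref{thm:limit})}\label{app:limit}

\subsection{Reduction to cell means}
Let $L$ be the $N\times J$ matrix of cell indicators, so that $L'L=\diag(K)$ and a mixed model has $V=\sigma_w^2\Id+LCL'$. With $P_0=\{\sigma_w^2\diag(K)^{-1}+C\}^{-1}$ we have $VL=LP_0^{-1}\diag(K)$. Hence, for the vector $Y$ of individual outcomes,
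\begin{equation}\label{eq:cell}
L'V^{-1}Y=P_0\bar Y,\qquad L'V^{-1}L=P_0 .
\end{equation}
So the individual-level normal equations are those of \eqref{eq:gls} with $P=wP_0$. For $C=\tau_\gamma^2\Id+\tau_\alpha^2\one\one'$, the Sherman--Morrison formula gives the form stated there. The IEE case is immediate. For the FE model, minimizing $\sum_jg_j(y_j-\alpha)^2$ over the intercept $\alpha$ leaves $y'\{\diag(g)-gg'/\one'g\}y$. The null space of this matrix is spanned by $\one$.

\subsection{The limit}
Independence of $X$ and $K$ gives
\begin{equation}\label{eq:key}
E[\diag(\tilde X)P\diag(X)\mid K]=E[\diag(\tilde X)P\diag(\tilde X)\mid K]=M .
\end{equation}
In particular, $a'Ma=E[(a\circ\tilde X)'P(a\circ\tilde X)\mid K]$ for every vector $a$. No entry of $\tilde X$ vanishes, so $M$ is positive definite whenever $P$ is.

\begin{lem}\label{lem:limit}
Let $P(K;\vartheta)$ be positive definite and continuous in $\vartheta\in\Theta$, and let $F,G$ be as in Section \ref{sec:repair}. The generalized least squares fit of $G\phi+\diag(X)F\eta$ satisfies
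\[
\hat\eta(\vartheta)\xrightarrow{P}E[F'MF]^{-1}E[F'M\Delta]\qquad\text{uniformly on }\Theta .
\]
\end{lem}

\begin{proof}
Replacing $\diag(X)F$ by $\diag(\tilde X)F$ leaves $\hat\eta$ unchanged, because the difference lies in the span of $G$. Divide the normal equations by $I$. Their coefficients are finite sums, over the strata of $(X,K)$, of continuous functions of $\vartheta$ multiplied by $I^{-1}$ times a stratum count or a stratum total of $\bar Y$. They therefore converge uniformly on $\Theta$, under either randomization scheme.

Since $E[\tilde X\mid K]=0$, the limiting Gram matrix is block diagonal. By \eqref{eq:key} its blocks are $E[G'PG]$ and $E[F'MF]$, and both are positive definite. By \eqref{eq:mean} and \eqref{eq:key}, the right-hand side for $\eta$ converges to $E[F'\diag(\tilde X)P\bar Y]=E[F'M\Delta]$.
\end{proof}

Taking $F=\one$ and $G=\Id$ gives the limit $E[W'\Delta]/E[W'\one]$. For the FE model, drop the first column of $G$. The same proof applies, because $\pi$ is a combination of $\one$ and the remaining columns, $P\one=0$, and $P$ is positive definite on the span of those columns. For pw weights, treat the sample mean of $K$ as an additional component of $\vartheta$ that converges to $\mu$.

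In a crossover design, $W_j=\Sigma_{11}\sum_lR_{jl}P_{jl}$ gives \eqref{eq:W}. Since $Rv=0$ and $R_{jj}=1$, every row of $R$ has a negative entry. Hence $(Rd)_j<\one'd$, which gives $c_j<1$ and also $r<1$. \qed

\section{Proof of Theorem \ref{thm:iff}}\label{app:iff}

\subsection{Estimated variance components}
For $\hat\delta$ or for the estimator \eqref{eq:gcomp}, let $\Psi(\vartheta;h)$ be the limit at fixed $\vartheta$ when $\Delta=h$. It is linear in $h$ and continuous in $\vartheta$.

\begin{lem}\label{lem:vc}
Fix $\vartheta_0\in\Theta$ and a function $h(K)$. Given $K$, let the control outcomes be $N(0,V_{\vartheta_0})$, and let $Y_{jk}(1)=Y_{jk}(0)+\varepsilon h_j(K)$. For every $\zeta>0$ and all sufficiently small $\varepsilon>0$, the estimator with estimated variance components lies within $\varepsilon\zeta$ of $\varepsilon\Psi(\vartheta_0;h)$ with probability tending to one.
\end{lem}

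\begin{proof}
Up to an additive constant, $-2/I$ times the profile log-likelihood converges uniformly on $\Theta$ to $\ell(\vartheta)+\varepsilon^2q(\vartheta)$. Here
\[
\ell(\vartheta)=E\big[w\{\log\det V_\vartheta+\operatorname{tr}(V_\vartheta^{-1}V_{\vartheta_0})\}\big],
\]
and $q$ is the minimized mean squared error, in the metric $P$, of the working mean for $\diag(X)h$. The function $q$ is bounded on $\Theta$. The REML adjustment is $O(I^{-1}\log I)$ on this scale.

By the Gaussian information inequality, $\ell$ is minimized exactly at those $\vartheta$ with $V_\vartheta=V_{\vartheta_0}$ for all sizes. At such points $\Psi(\vartheta;h)=\Psi(\vartheta_0;h)$. So on the compact set where $|\Psi(\vartheta;h)-\Psi(\vartheta_0;h)|\ge\zeta/2$, the function $\ell$ exceeds its minimum by a fixed positive amount. For small $\varepsilon$, the estimate $\hat\vartheta$ avoids this set with probability tending to one. The uniform convergence in Lemma \ref{lem:limit} completes the proof.
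\end{proof}

If $W(\cdot\,;\vartheta)\propto\omega$ on all of $\Theta$, Theorem \ref{thm:limit} gives consistency however $\hat\vartheta$ behaves. If proportionality fails at $\vartheta_0$, take $h=\bar W(\cdot\,;\vartheta_0)-\bar\omega$. Then $\Psi(\vartheta_0;h)-E[\bar\omega'h]=E\|h\|^2>0$, and Lemma \ref{lem:vc} yields potential outcomes under which the estimator is inconsistent. For the IEE and FE models, simply take $\Delta=h$. This proves the general criterion.

\subsection{Crossover designs}
Part 1 and the first assertion of part 2 restate \eqref{eq:W}. Next, $g\circ(\one-c)\propto g$ holds if and only if $c$ is a nonrandom multiple of $\one$. Since $v'c=0$ and $v'\one>0$, this means $c=0$. Part 2 follows.

For the EME model, $W\propto g\circ(\one-c)$. Taking $\tau_\alpha^2=0$ forces $g\propto\omega$. Taking $\tau_\alpha^2>0$ then forces $c=0$, that is, $RK=0$. The converse is clear, which proves part 3.

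For the NEME model, the face $\tau_\gamma^2=0$ forces $g\propto\omega$ and $RK=0$. Taking $\tau_\alpha^2=0<\tau_\gamma^2$ then forces $\sigma_w^2+\tau_\gamma^2K_j$ to be one constant for all periods and sizes. So $K$ is a nonrandom multiple of $\one$, and $R\one=0$. Conversely, under these conditions $W$ and all four weight functions are constant. This proves part 4.

\subsection{The AB/BA design}
The IEE rows of Table \ref{tab:iff} follow by requiring the ratio of two functions in \eqref{eq:four} to be constant. The EME and NEME rows then follow from parts 3 and 4, since $RK=0$ means $K_1=K_2$.

For $\text{FE}_g$, formula \eqref{eq:W} gives $W_1=W_2\propto g_1g_2/(g_1+g_2)$. Robust consistency is thus equivalent to $\omega_1=\omega_2$ together with $\omega_1(1/g_1+1/g_2)=\cst$. The first condition is $K_1=K_2$ for the iATE and cATE, is vacuous for the cpATE, and is $K_2/K_1=\cst$ for the pATE. Substituting the four choices of $g$ in the second condition gives the remaining entries. For FEcw and the cpATE, use $4K_1K_2/N^2=1-(K_1-K_2)^2/N^2$. \qed

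\section{Proof of Theorem \ref{thm:bias}}

A positive weight function $\omega$ defines a probability measure on pairs $(k,j)$ with masses $\Pr(K=k)\bar\omega_j(k)$. The quantity $\TV$ is the total variation distance between two such measures, which gives \eqref{eq:tv}. Let $Q$ be the measure defined by $wd$. We first show, for all models, that
\begin{equation}\label{eq:main}
\TV(W,wd)\le B(r).
\end{equation}

For given $K$, put
\[
b=\frac{\sqrt{d'Rd}}{\one'd}\le r,\qquad z=\frac{\sqrt{d'Rd}}{\kappa+\one'd}\le b .
\]
The Cauchy--Schwarz inequality for $R$ gives $|c_j|\le z$, and direct calculation gives $E_Q[c_j\mid K]=zb$. Thus $\bar c=E_Q[c_j]=E_Q[zb]$ satisfies $E_Q[z^2]\le\bar c\le r^2<1$. The measure defined by $W$ has density $(1-c_j)/(1-\bar c)$ with respect to $Q$, so
\begin{equation}\label{eq:tvexact}
\TV(W,wd)=\frac{E_Q(c_j-\bar c)_+}{1-\bar c}.
\end{equation}
For $z>0$, convexity on $[-z,z]$ gives $(c_j-\bar c)_+\le(z-\bar c)_+(c_j+z)/(2z)$. For $z=0$ we have $(c_j-\bar c)_+=0$. Taking the conditional mean given $K$ and using $b\le r$, we obtain
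\[
\TV(W,wd)\le\frac{1+r}2\cdot\frac{y-t\bar c}{1-\bar c},\qquad t=Q(z>\bar c),\quad y=E_Q[z\,1\{z>\bar c\}].
\]
We may assume $t>0$. Then $y\le rt$, and $\bar c\ge E_Q[z^2]\ge y^2/t$ by the Cauchy--Schwarz inequality. Since $y\le t$, the ratio $(y-t\bar c)/(1-\bar c)$ is nonincreasing in $\bar c$. Therefore
\begin{equation}\label{eq:y}
\TV(W,wd)\le\frac{1+r}2\cdot\frac{y-y^2}{1-y^2/t}\le\frac{1+r}2\cdot\frac{y(1-y)}{1-ry},\qquad 0\le y\le r .
\end{equation}
The derivative of the last fraction has the sign of $1-2y+ry^2$. Its maximum on $[0,r]$ is thus at $y=\min\{r,\,1/(1+\sqrt{1-r})\}$. This minimum equals $r$ exactly when $1-2r+r^3\ge0$, that is, when $r\le(\sqrt5-1)/2$. The two maximal values are $r/(1+r)$ and $1/(1+\sqrt{1-r})^2$. This proves \eqref{eq:main}.

\emph{Part 1.} For these estimators $wd\propto g$, so \eqref{eq:main} is the bound. For sharpness let $r$ be rational, and choose an integer $n$ with $nr$ an integer. Let $K=(n+nr,n-nr)$ with probability $t$, and $K=(n,n)$ otherwise. For the FE estimator, $c=(r,-r)$ or $c=0$, and $\bar c=tr^2$. Then \eqref{eq:tvexact} equals the last expression in \eqref{eq:y} with $y=tr$, which can be any point of $[0,r]$. For the EME estimator with $\tau_\alpha^2>0$, the weights converge to the FE weights as $n\to\infty$. Irrational $r$ follows by continuity of $B$.

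\emph{Part 2.} Now only the marginal distributions of $K$ matter. The marginal defined by $W$ has density $(1-zb)/(1-\bar c)\le1/(1-\bar c)$ with respect to that of $Q$. Their total variation distance is therefore at most
\[
\bar c\le E_Q[b^2]=E[g'Rg/\one'g]/E[\one'g].
\]

\emph{Part 3.} By the triangle inequality and \eqref{eq:main}, it remains to bound $\TV(wd,g)$, for which we use a classical argument. The density ratio is proportional to $1/(\sigma_w^2+\tau_\gamma^2K_j)$, so it varies by a factor of at most $\nu$. An event with probability $y$ under $g$ then has probability at most $\nu y/(\nu y+1-y)$ under $wd$. The excess over $y$ is largest at $y=1/(1+\sqrt\nu)$, where it equals $(\sqrt\nu-1)/(\sqrt\nu+1)$. Equality holds if $K_1=K_2\in\{k_-,k_+\}$ and the smaller clusters have this mass $y$ under $g$. \qed

\section{Proof of Theorem \ref{thm:repair}}

\emph{Part 1.} We have $UL=L\diag(u)$. By \eqref{eq:cell}, weighting therefore replaces $P$ by $\diag(u)P\diag(u)$, and $W$ by $u\circ Mu$. Lemma \ref{lem:limit} gives the criterion.

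Equation \eqref{eq:scale} says that $u$ is a stationary point of $\frac12u'Mu-\sum_j\omega_j\log u_j$ on the positive orthant. This function has a positive definite Hessian and tends to infinity at the boundary and at infinity. It therefore has exactly one stationary point, which is continuous in $(M,\omega)$ by the implicit function theorem. The resulting implied weights equal $\omega$ for every $\vartheta$, so the uniformity in Lemma \ref{lem:limit} allows any estimate of $\vartheta$.

In the AB/BA design, put $z_j=u_j\sqrt{\Sigma_{11}P_{jj}}$ and $t=z_1z_2$. Then \eqref{eq:scale} reads $z_j^2=\omega_j-\varrho t$. Multiplying the two equations gives the quadratic for $t$.

\emph{Part 2.} By Lemma \ref{lem:limit}, the limit at fixed $\vartheta$ is
\[
\Psi(\vartheta;h)=E[(MF\lambda)'h],\qquad\lambda=E[F'MF]^{-1}E[F'\bar\omega].
\]
This equals $E[\bar\omega'h]$ for all $h$ if and only if $MF\lambda=\bar\omega$. Moreover, if $MF\lambda_0=\bar\omega$ for any fixed vector $\lambda_0$, then $\lambda=\lambda_0$. Uniform convergence and Lemma \ref{lem:vc} now give the criterion as in Appendix \ref{app:iff}.

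In a two-sequence design, $M=\Sigma_{11}\diag(s)P\diag(s)$. For the NEME model it follows that
\[
\Sigma_{11}(M^{-1}\omega)_j=\sigma_w^2\,\omega_j/K_j+\tau_\gamma^2\,\omega_j+\tau_\alpha^2\,s_j\,s'\omega .
\]
Since $\Theta$ has nonempty interior, this lies in the span of $F$ for all $\vartheta$ if and only if each of the three covariates does.

\emph{Part 3.} Every weighted FE estimator has $P\one=0$. In a two-sequence design $W=\Sigma_{11}\,s\circ Ps$, so $s'W=\Sigma_{11}\one'Ps=0$. Hence $W\propto\omega$ requires $s'\omega=0$. \qed

\section{Proofs of Theorem \ref{thm:eff} and Corollary \ref{cor:price}}

The matrix $H$ is positive definite because each $X_j$ takes both values. If $P_x=P$, the Schur complement of the upper left block $P$ of $H$ is $M$, by \eqref{eq:key}. Block inversion then gives $AH^{-1}A'=M^{-1}$ and $AH^{-1}Z_x'=M^{-1}\diag(x-\pi)$, which is \eqref{eq:schur}. Write $\xi=\bar Y-Z_X\beta$ for the true residual.

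\subsection{Parts 1 and 2}
Put $\Gamma_x=AH^{-1}Z_x'P_x$. For all working values, $\sum_xp_x\Gamma_xZ_x=A$, so $E[T\mid K]=\Delta$ when these values are nonrandom. Let $\hat p(k)$ and $\hat p(x,k)$ be empirical frequencies, and let $\hat\xi(x,k)=I^{-1}\sum_i1\{X_i=x,K_i=k\}\xi_i$. For each size vector $k$ we have the identity
\[
\frac1I\sum_i1\{K_i=k\}T_i=\hat p(k)\Delta(k)+\sum_x\Gamma_x\Big[\hat\xi(x,k)+\{\hat p(x,k)-p_x\hat p(k)\}Z_x(\beta-\tilde\beta)\Big].
\]
Both $\hat\xi(x,k)$ and $\hat p(x,k)-p_x\hat p(k)$ are $O_P(I^{-1/2})$. Replacing $\Gamma_x$ and $\tilde\beta$ by their limits thus changes the left side by $o_P(I^{-1/2})$.

The estimator is a ratio of sample means or, for the pATE, the average of the $J$ ratios $\sum_iK_{ij}T_{ij}/\sum_iK_{ij}$. The delta method gives the influence function $\bar\omega'(T-\Delta^\circ)$, and the central limit theorem proves part 1. With fixed sequence counts, the theorem is applied within each sequence.

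At $\tilde\beta=\beta$ and $P_x=\Omega_x^{-1}$, the influence function is
\begin{equation}\label{eq:eif}
\gamma(K)+\chi'Z_X'\Omega_X^{-1}\xi,\qquad\chi(K)=H_*^{-1}A'\bar\omega .
\end{equation}
Both terms have mean zero given $X$, and they are uncorrelated. The second has variance $E[\chi'H_*\chi]$. So the asymptotic variance is $V_*$ under either randomization scheme. There are finitely many strata of $(X,K)$, so their sample moments consistently estimate $Z_x\beta$ and $\Omega_x$, and hence $\beta$. This proves part 2.

\subsection{Part 3}
We use H\'ajek's convolution theorem \cite[Theorem 3.11.2]{vdvw} in the following form. Suppose that a one-parameter family is locally asymptotically normal with information $\mathcal I>0$, and that the estimand has derivative $\dot\psi$ along it. Then the limit distribution of any regular estimator is a convolution of $N(0,\dot\psi^2/\mathcal I)$ with another distribution.

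Let $\xi_n$ be $\xi$ truncated coordinatewise at $\pm n$ and then centered given $(X,K)$. The matrix $\Omega_{X,n}=E[\xi_n\xi'\mid X,K]$ converges to $\Omega_X$, so it is invertible for large $n$. Put $q_n=\chi'Z_X'\Omega_{X,n}^{-1}\xi_n$. For small $|\varepsilon|$, multiply the probabilities of $K$ by $1+\varepsilon\gamma$, and multiply the conditional distribution of the outcomes given $(X,K)$ by $1+\varepsilon q_n$.

Since $E[\xi q_n\mid X,K]=Z_X\chi$, the new distribution satisfies \eqref{eq:mean} with $\beta+\varepsilon\chi$ in place of $\beta$. Differentiating the estimand at $\varepsilon=0$ gives
\[
\dot\psi=E[\gamma^2]+E[\bar\omega'A\chi]=V_* .
\]
The score $\gamma+q_n$ is bounded and has mean zero given $X$. The family is therefore locally asymptotically normal under either randomization scheme, with information $\mathcal I_n=E[\gamma^2]+E[q_n^2]\to V_*$. A regular estimator has asymptotic variance at least $V_*^2/\mathcal I_n$ for every large $n$, and hence at least $V_*$.

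In a two-sequence design, each potential outcome is revealed by exactly one sequence. Any two conditional outcome distributions, one for each sequence, thus arise from potential outcomes: take the two revealed collections to be independent given $K$. So the family above lies in the potential outcomes model.

At a Gaussian mixed model distribution, write $Y_{jk}(z)=m_j+z\Delta_j+e_{jk}$ with $e\sim N(0,V)$ given $K$. Perturb the distribution of $K$ as before, and shift $\beta$ to $\beta+\varepsilon\chi$. This family lies in the potential outcomes model. By \eqref{eq:cell} its score is exactly \eqref{eq:eif}, so $\dot\psi=\mathcal I=V_*$.

\subsection{Part 4}
If the working model is correct, the likelihood argument of Lemma \ref{lem:vc} with $\varepsilon=0$ shows that the estimated $P$ converges to $\Omega_x^{-1}$. The normal equations in Lemma \ref{lem:limit} then give
\begin{equation}\label{eq:exp}
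\hat\eta-\eta=E[F'MF]^{-1}\frac1I\sum_iF_i'\diag(\tilde X_i)P_i\xi_i+o_P(I^{-1/2}).
\end{equation}
Robust consistency means that $F\lambda=M^{-1}\bar\omega$, with $\lambda'=E[\bar\omega'F]E[F'MF]^{-1}$. Hence \eqref{eq:gcomp} has influence function $\gamma+\bar\omega'M^{-1}\diag(\tilde X)P\xi$. By \eqref{eq:schur}, this is \eqref{eq:eif}. \qed

\subsection{Corollary \ref{cor:price}}
Here $\gamma=0$ and $\Omega_x=P^{-1}$, so $V_*=E[\bar\omega'M^{-1}\bar\omega]$. Expansion \eqref{eq:exp} with $F=\one$ gives $V_{\rm NEME}=1/E[\one'M\one]$. Since $M^{-1}\bar W=V_{\rm NEME}\one$, both $E[\bar W'M^{-1}\bar W]$ and $E[\bar\omega'M^{-1}\bar W]$ equal $V_{\rm NEME}$. Expanding the quadratic form proves part 1.

In a crossover design, $\text{IEE}_\omega$ has influence function $\sum_j\bar\omega_j\tilde X_j\xi_j/\Sigma_{11}$. So does period-by-period standardization with a correct mean, because $X_j/\pi_j-(1-X_j)/(1-\pi_j)=\tilde X_j/\Sigma_{11}$. The variance of this function is $V_{\rm IEE}$. In a two-sequence design, $M^{-1}$ and $(\Sigma\circ P^{-1})/\Sigma_{11}^2$ both equal $\diag(s)P^{-1}\diag(s)/\Sigma_{11}$, so $V_{\rm IEE}=V_*$.

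In general, $P^{-1}\succeq\tau_\alpha^2\one\one'$ gives $V_{\rm IEE}\ge\tau_\alpha^2E[\bar\omega'R\bar\omega]/\Sigma_{11}$, which diverges unless $R\omega=0$. On the other hand, $P\succeq P_\infty=\diag(d)-dd'/\one'd$, so $M\succeq\Sigma\circ P_\infty$, a matrix free of $\tau_\alpha^2$. It remains to show that this matrix is positive definite when there are at least three sequences.

Suppose that $a'(\Sigma\circ P_\infty)a=0$ for some $a\ne0$. By \eqref{eq:key}, $a\circ\tilde X$ is a multiple of $\one$ for every sequence. The multiple is nonzero because no entry of $\tilde X$ vanishes, and so no entry of $a$ vanishes. Then $\tilde X_j=a_1\tilde X_1/a_j$ for all $j$. Thus $X_1$ determines $X$, and the design has at most two sequences. \qed

\end{document}
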